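\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\h}{\mathcal H}
\newcommand{\bh}{{\rm B}(\mathcal H)}
\newcommand{\kh}{{\rm K}(\mathcal H)}
\newcommand{\peb}[1]{\overline{{\rm E}_1(#1)}^{p.n.}}
\newcommand{\icb}[1]{{\rm ICB}(#1)}
\newcommand{\icbb}[1]{{\rm ICB}_1(#1)}
\newcommand{\cbnorm}[1]{\Vert#1\Vert_{\rm cb}}
\newcommand{\mnorm}[1]{\Vert#1\Vert_{\max}}
\newcommand{\mtens}{\otimes_{\min}}
\newcommand{\Mtens}{\otimes_{\max}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Elementary complete contractions]{Elementary complete contractions, liftings and weak expectations}
\author{Claude}
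\date{Autonomous unpublished manuscript}

\begin{abstract}
A map on a C$^*$-algebra $A$ is a pointwise limit of elementary complete contractions if and only if it lifts approximately to ideal preserving contractions on every extension of $A$. In Magajna's criterion for such approximation, contractivity is needed for one tensor norm only. A separable C$^*$-algebra on which all ideal preserving complete contractions are such limits has the weak expectation property, so it is nuclear if it is locally reflexive. Neither separability nor local reflexivity can be omitted, and the approximation property does not pass to quotients. This answers two questions of Magajna.
\end{abstract}

\maketitle

\section{Introduction and notation}

An elementary operator $x\mapsto\sum_{i=1}^na_ixb_i$ on a C$^*$-algebra $A$ leaves every ideal invariant, and so does a pointwise limit of such operators. (Ideals are closed and two-sided throughout.) If no bound is imposed on the approximating net, this is the only restriction on a bounded limit map \cite{M1}.

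Magajna \cite[Theorem 2.1]{M} determined the pointwise limits of elementary \emph{complete contractions}. A complete contraction is such a limit exactly when it preserves ideals and, for all ideals $J$ and all C$^*$-algebras $B$, induces a map on $B\otimes A/J$ that is contractive in every C$^*$-norm. The algebra $A$ has the \emph{elementary completely contractive approximation property} (ECCAP) if the condition on tensor norms is superfluous, that is, if every ideal preserving complete contraction is such a limit. It is proved in \cite{M} that nuclear algebras have the ECCAP and that simple locally reflexive algebras with the ECCAP are nuclear. (For completely positive maps on nuclear algebras see the earlier work of Kirchberg and R\o rdam \cite[Section 4]{KR}.) The same paper gives a necessary condition for approximation in terms of liftings. It asks for a characterization of the ECCAP, in particular whether it implies nuclearity, and leaves open whether it passes to quotients.

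In Section 2 we strengthen Magajna's theorem in two ways. First, contractivity is needed only on $A\Mtens C^*(\mathbb F_\infty)$; for all other norms continuity is enough. This determines the best bound for the approximating operators. Second, we show that lifting gives a sufficient condition as well as a necessary one. The resulting criterion involves no tensor products, representations or matrix norms.

In Section 3 we prove that a separable C$^*$-algebra has the ECCAP if and only if it has the weak expectation property (WEP) and each of its ideal preserving completely bounded maps is the pointwise limit of a sequence of elementary operators. Consequently, \emph{a separable C$^*$-algebra is nuclear if and only if it is locally reflexive and has the ECCAP}. The main difficulty is to produce enough ideal preserving maps when the algebra is not simple.

In Section 4 we show that both hypotheses are necessary. There are simple separable non-nuclear algebras with the ECCAP, and there are exact non-separable non-nuclear ones. We also construct a separable algebra with the ECCAP that has a quotient without it.

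Several ideas are borrowed. Selection arguments were used to construct ideal preserving completely positive maps by Harnisch and Kirchberg \cite{HK} and by Gabe \cite{Ga}. Lemma \ref{closed} adapts the construction of existentially closed C$^*$-algebras, which Goldbring and Sinclair \cite{GS} showed to be simple, to have the WEP and to have only approximately inner automorphisms. The counting argument in Proposition \ref{rigid} goes back to Sierpi\'nski and Kuratowski \cite{Ku}. Property (T) is used in Example \ref{bh} in the manner of Wassermann \cite{Wa}.

We keep the notation of \cite{M}. Thus ${\rm E}_1(A)$ consists of the elementary complete contractions, and $\peb A$ is its closure in the point norm topology. Further, $\icb A$ is the space of ideal preserving completely bounded maps, $\icbb A$ is its unit ball, and $\phi_J$ is the map induced by $\phi$ on $A/J$. We use Magajna's theorem in the following form: a linear map $\phi$ is in $\peb A$ if and only if
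\begin{equation}\label{crit}
\Big\|\sum_i\pi(\phi(a_i))b_i\Big\|\le\Big\|\sum_i\pi(a_i)b_i\Big\|
\end{equation}
for every representation $\pi$ and all finite families $a_i\in A$, $b_i\in\pi(A)'$. (These inequalities force $\phi$ to be completely contractive.) By the proof of \cite[Proposition 3.1]{M}, $\peb A$ is also the point norm closure of the maps
\begin{equation}\label{col}
x\mapsto\sum_{k=1}^nc_k^*xd_k,\qquad c_k,d_k\in A,\quad\sum_kc_k^*c_k\le1,\quad\sum_kd_k^*d_k\le1.
\end{equation}

A unital subalgebra $B_0$ of a unital C$^*$-algebra $B$ is \emph{weakly complemented} if the inclusion $B_0\to B_0^{**}$ has a completely positive extension to $B$. Equivalently, $B_0\Mtens G\to B\Mtens G$ is isometric for all C$^*$-algebras $G$, or just for $G=B_0^{\rm op}$. Each separable subset of $B$ lies in a separable weakly complemented subalgebra, and the WEP passes to weakly complemented subalgebras \cite[Section 3]{Oz}. Quotients of algebras with the WEP are called QWEP.

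We write $C=C^*(\mathbb F_\infty)$ and denote its free unitary generators by $u_1,u_2,\ldots$. By Kirchberg's theorem \cite{Ki}, \cite[Section 3]{Oz}, $A$ has the WEP if and only if $A\Mtens C=A\mtens C$. For a linear map $\phi$ on $A$, let $\mnorm\phi\in[0,\infty]$ be the norm of $\phi\otimes1$ with respect to the norm of $A\Mtens C$. Then
\begin{equation}\label{allB}
\cbnorm{\phi\otimes1:A\Mtens B\to A\Mtens B}\le\mnorm\phi
\end{equation}
for every unital $B$. Indeed, one may pass to a separable weakly complemented subalgebra of ${\rm M}_n(B)$, which is a quotient of $C$, and $\Mtens$ respects quotients. In particular $\cbnorm\phi\le\mnorm\phi$, with equality if $A$ has the WEP. Our general references are \cite{BO} and \cite{Pa}.

\section{Approximation, tensor norms and liftings}

\begin{theorem}\label{main}
For a bounded ideal preserving linear map $\phi$ on a C$^*$-algebra $A$ the following are equivalent.

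(i) $\phi\in\peb A$.

(ii) $\phi\otimes1$ extends to an ideal preserving contraction on $A\Mtens C$.

(iii) $\mnorm\phi\le1$, and $\phi$ is the pointwise limit of a net of elementary operators whose operator norms are bounded by some constant.

(iv) $\mnorm\phi\le1$, and for each representation $\pi$ generating a non-injective factor, \eqref{crit} holds up to a multiplicative constant depending on $\pi$.

(v) For every $*$-epimorphism $D\to A$ of C$^*$-algebras, $\phi$ is a pointwise limit of maps induced on $A$ by ideal preserving contractions on $D$.
\end{theorem}

Condition (ii) merely reformulates Magajna's criterion. The second half of (iv) asks only for continuity in certain C$^*$-norms on $\pi(A)\otimes\pi(A)'$. The substantial implication is (v)$\Rightarrow$(i), which rests on Proposition \ref{rigid}. We begin with a reduction to factors.

\begin{lemma}\label{factor}
(a) If \eqref{crit} holds for all factor representations, then $\phi\in\peb A$. For separable $A$ it suffices to consider separable Hilbert spaces.

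(b) If $\phi\in\icbb A$ and $\pi(A)''$ is an injective factor, then \eqref{crit} holds for $\pi$.

(c) If $\phi\in\icbb A$, $J$ is a nuclear ideal and $\phi_J\in\peb{A/J}$, then $\phi\in\peb A$.
\end{lemma}

\begin{proof}
(a) Given $\pi$, $a_i$ and $b_i$, let $B=C^*(1,b_1,\ldots,b_n)$ and let $G$ be the closed span of $\pi(A)B$. If the left side of \eqref{crit} is not zero, it is attained in an irreducible representation of $G$. This representation has the form $\pi(a)b\mapsto\sigma(a)\tau(b)$ with commuting representations $\sigma$ and $\tau$. The centre of $\sigma(A)''$ commutes with both, so it is trivial. Thus \eqref{crit} for $\sigma$ and $\tau(b_i)$ gives the required inequality. If $A$ is separable, so is $G$.

(b) For an injective factor $M$ the product map is isometric on $M\mtens M'$, by the theorems of Connes and Effros--Lance (see \cite{BO}). It remains to note that $\phi$ induces a complete contraction on $\pi(A)$.

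(c) If $\pi$ is a factor representation, $\pi(J)$ is either zero or weak* dense in $\pi(A)''$. In the first case \eqref{crit} holds by assumption. In the second case $\pi(A)''$ is injective and (b) applies.
\end{proof}

If $A$ acts by multipliers on a C$^*$-algebra $J$, we denote by $A\ltimes J$ the corresponding split extension. It is the vector space direct sum of the subalgebra $A$ and the ideal $J$.

\begin{proposition}\label{rigid}
Every C$^*$-algebra $A$ has a split extension $D=A\ltimes J$ such that each ideal preserving contraction on $D$ induces on $A=D/J$ a map in $\peb A$. If $A$ is separable and exact, $J$ can be chosen nuclear.
\end{proposition}

\begin{proof}
\emph{Step 1. Tests.} A \emph{test} consists of a unital C$^*$-algebra $R\subseteq\bh$ with $\dim\h=\infty$, a $*$-homomorphism $\pi:A\to R$, and unitaries $v_1,\ldots,v_m\in\pi(A)'$. A map $\psi$ on $A$ \emph{passes} the test if
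\begin{equation}\label{test}
\Big\|\sum_j\pi(\psi(x_j))v_j\Big\|\le\Big\|\sum_j\pi(x_j)v_j\Big\|\qquad(x_j\in A).
\end{equation}
Since $\pi(A)'$ is spanned by unitaries, each contraction outside $\peb A$ fails some test. Choose one such test for each of these contractions, and let $\Gamma$ be the set of chosen tests.

In the \emph{exact case}, when $A$ is separable and exact, we may take every $\h$ separable and every $R$ separable and nuclear. Indeed, $A$ embeds in $\mathcal O_2$ \cite{KP}. By Lemma \ref{factor}(a), a failure of \eqref{crit} occurs in a representation on a separable space. This is a direct summand of the restriction to $A$ of a representation of $\mathcal O_2$ on a separable space \cite[2.10.2]{Di}, and the failure persists with $b_i\oplus0$ in place of $b_i$.

\smallskip
\emph{Step 2. An algebra attached to a test.} Fix a test. Put $\mathcal K=\kh\otimes{\rm M}_2$, let $R$ act on it as $R\otimes1$, and let $e_{ij}$ be the matrix units of ${\rm M}_2$. Choose an approximate unit $(h_\nu)_{\nu\in N}$ of $\kh$. In the exact case let it be a sequence that is quasicentral for $R$.

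Let $W\subseteq\ell_\infty(N,\mathcal K)$ be the C$^*$-algebra generated by the direct sum $c_0(N,\mathcal K)$ and the nets $(ah_\nu b\otimes1)_\nu$ with $a,b\in R$. Then $R$ acts on $W$ by multipliers. In the exact case $W/c_0(N,\mathcal K)$ is a quotient of $C_0(0,1]\otimes R$, so $W$ is nuclear. The set $N$ has no largest element, so every net in $W$ converges in the strong* topology. Hence on $G=A\ltimes W$ we have the representation
\[
\ell(x+w)=\pi(x)\otimes1+\lim_\nu w_\nu .
\]

For a unitary $v$ and $k\in\bh$ put
\[
\sigma_v(k)=\begin{bmatrix}k&kv\\v^*k&v^*kv\end{bmatrix}.
\]
Then $p=\frac12\sigma_v(1)$ is a projection and $p\mathcal Kp=\sigma_v(\kh)$. Let $p_1,\ldots,p_s$ be the projections $1\otimes e_{11}$, $1\otimes e_{22}$ and $\frac12\sigma_{\zeta v_j}(1)$, where $\zeta^4=1$ and $1\le j\le m$. They commute with $\pi(A)\otimes1$. Therefore each subalgebra $I_r=c_0(N,p_r\mathcal Kp_r)$ of $W$ is invariant under multiplication by $A$.

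\emph{Claim. If $\theta$ is an ideal preserving contraction on $G$ with $\theta(A)\subseteq A$ and $\theta(I_r)\subseteq I_r$ for all $r$, then $\psi=\theta|A$ passes the test.}

Both $W$ and $\{w\in W:w_\nu=0\}$ are ideals of $G$. So there are contractions $\theta_\nu$ on $\mathcal K$ with $\theta(w)_\nu=\theta_\nu(w_\nu)$ for $w\in W$, and they preserve all the corners $p_r\mathcal Kp_r$. Define $\vartheta_\nu$ by $\theta_\nu(k\otimes e_{11})=\vartheta_\nu(k)\otimes e_{11}$.

Let $v=\zeta v_j$ and $k\in\kh$, and write $\theta_\nu(\sigma_{\pm v}(k))=\sigma_{\pm v}(k_\pm)$. The matrix $\sigma_v(k)+\sigma_{-v}(k)$ is diagonal with first entry $2k$. Its image $\sigma_v(k_+)+\sigma_{-v}(k_-)$ is therefore diagonal with first entry $2\vartheta_\nu(k)$. This gives $k_+=k_-=\vartheta_\nu(k)$. Since
\[
kv_j\otimes e_{12}=\frac14\sum_{\zeta^4=1}\bar\zeta\,\sigma_{\zeta v_j}(k),
\]
we obtain $\theta_\nu(kv_j\otimes e_{12})=\vartheta_\nu(k)v_j\otimes e_{12}$. As $\theta_\nu$ is contractive,
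\begin{equation}\label{nu}
\Big\|\sum_j\vartheta_\nu(h_\nu\pi(x_j))v_j\Big\|\le\Big\|\sum_jh_\nu\pi(x_j)v_j\Big\|\le\Big\|\sum_j\pi(x_j)v_j\Big\|.
\end{equation}

For $x\in A$ and $w=(h_\nu\pi(x)\otimes1)_\nu$, the element $x-w$ lies in the ideal $\ker\ell$. Hence so does $\psi(x)-\theta(w)$. Looking at the first diagonal entries, we see that $\vartheta_\nu(h_\nu\pi(x))\to\pi(\psi(x))$ strongly. Thus \eqref{nu} implies \eqref{test}, which proves the Claim.

\smallskip
\emph{Step 3. The extension.} For the test $\gamma\in\Gamma$ under consideration let $\mu$ be the cardinality of $G$. Choose sets with $\mu<|\Lambda_1|<\dots<|\Lambda_s|$ and put $\Lambda=\Lambda_1\times\dots\times\Lambda_s$. An \emph{$r$-line} is a subset of $\Lambda$ obtained by fixing all coordinates except the $r$-th. Let $J_\gamma\subseteq\ell_\infty(\Lambda,W)$ be the closed span of $c_0(\Lambda,W)$ and the functions
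\[
\chi_Ly\qquad(1\le r\le s,\ L\text{ an $r$-line},\ y\in I_r).
\]
Two distinct lines meet in at most one point, so $J_\gamma$ is a C$^*$-algebra. The algebra $A$ acts on it by multipliers. Modulo $c_0(\Lambda,W)$ the nuclear subalgebras $\chi_LI_r$ are mutually orthogonal, so $J_\gamma$ is nuclear whenever $W$ is. Let $J$ be the $c_0$-sum of all the $J_\gamma$, and put $D=A\ltimes J$.

We shall use the following fact. \emph{If $Z_r\subseteq\Lambda$ meets each $r$-line in at most $\mu$ points, for $r=1,\ldots,s$, then $\bigcup_rZ_r\ne\Lambda$.} This is clear for $s=1$. In general $|Z_s|\le\mu\,|\Lambda_1\times\dots\times\Lambda_{s-1}|<|\Lambda_s|$. So some slice with fixed last coordinate misses $Z_s$, and induction applies to this slice.

\smallskip
\emph{Step 4. Maps on $D$.} Let $\Phi$ be an ideal preserving contraction on $D$, and let $\psi=\Phi_J$. Fix $\gamma\in\Gamma$. For $\lambda\in\Lambda$ the map $x+f\mapsto x+f_\gamma(\lambda)$ is a $*$-epimorphism $D\to G$. Through it $\Phi$ induces an ideal preserving contraction $\theta^\lambda$ on $G$.

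Every element of $J_\gamma$ is supported on countably many lines. Apply this to the $\gamma$-components of the elements $\Phi(x)-\psi(x)$, $x\in A$. We get a family $\mathcal L$ of at most $\mu$ lines such that $\theta^\lambda|A=\psi$ for $\lambda\notin\bigcup\mathcal L$.

Now let $L$ be any $r$-line. If $f\in J_\gamma$, then $f(\lambda)\in I_r$ for all but countably many $\lambda\in L$. This is clear for the spanning elements, and it persists under sums and uniform limits. For $y\in I_r$ we may take $f=\Phi(\chi_Ly)$, which lies in the ideal $J_\gamma$ and satisfies $f(\lambda)=\theta^\lambda(y)$ on $L$. Since $|I_r|\le\mu$, the set
\[
\{\lambda:\theta^\lambda(I_r)\not\subseteq I_r\}
\]
meets $L$ in at most $\mu$ points.

Let $Z_r$ be the union of this set and those members of $\mathcal L$ that are not $r$-lines. It still meets each $r$-line in at most $\mu$ points, and $\bigcup\mathcal L\subseteq\bigcup_rZ_r$ because $s\ge2$. By Step 3 there is $\lambda\notin\bigcup_rZ_r$. The Claim, applied to $\theta^\lambda$, shows that $\psi$ passes $\gamma$. So $\psi$ passes every test in $\Gamma$, and therefore $\psi\in\peb A$.
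\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). Given an ideal $I$ of $A\Mtens C$, take a representation $\pi\times\rho$ with kernel $I$. By \eqref{crit}, $\|(\phi\otimes1)(t)+I\|\le\|t+I\|$ for $t\in A\otimes C$. This gives (ii).

(ii)$\Rightarrow$(i). Finitely many elements of $\pi(A)'$ lie in the range of a representation $\rho:C\to\pi(A)'$. The map $\phi\otimes1$ induces a contraction on the quotient by $\ker(\pi\times\rho)$, and this gives \eqref{crit}.

It is now clear that (i) implies (iii).

(iii)$\Rightarrow$(iv). Let $c>0$ bound the net, and let $\pi(A)''$ be a non-injective factor. A nonzero liminal ideal of $\pi(A)$ would be weak* dense in this factor and force it to be of type I. So $\pi(A)$ is antiliminal. On an antiliminal C$^*$-algebra the norm of an elementary operator equals its completely bounded norm \cite{AMS}. Thus $c^{-1}\phi$ induces a map in $\peb{\pi(A)}$, and \eqref{crit} holds with the constant $c$.

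(iv)$\Rightarrow$(i). We have $\phi\in\icbb A$. By Lemma \ref{factor} it suffices to prove \eqref{crit} when $\pi(A)''$ is a non-injective factor. By \eqref{allB}, $\phi\otimes1$ is a contraction on $A\Mtens\pi(A)'$. The estimate in (iv) extends by continuity to this algebra and shows that $\phi\otimes1$ preserves the kernel of $a\otimes b\mapsto\pi(a)b$. The map induced on the quotient is then a contraction, as required.

(i)$\Rightarrow$(v). Contractive columns over $A$ lift to contractive columns over $D$. So each map \eqref{col} is induced by an element of ${\rm E}_1(D)$.

(v)$\Rightarrow$(i). Apply (v) to the extension in Proposition \ref{rigid}.
\end{proof}

\begin{corollary}
Let a completely bounded map $\phi$ on $A$ be the pointwise limit of a norm bounded net of elementary operators. Then $\mnorm\phi<\infty$, and $\mnorm\phi$ is the least $r$ with $\phi\in r\,\peb A$. If $A$ has the WEP, this number is $\cbnorm\phi$.
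\end{corollary}

\begin{proof}
Let $c$ bound the net. By Lemma \ref{factor}(b) and the proof of (iii)$\Rightarrow$(iv), \eqref{crit} holds for all factor representations with the constant $\max\{c,\cbnorm\phi\}$. So a nonzero multiple of $\phi$ lies in $\peb A$, and $\mnorm\phi<\infty$. Now apply the equivalence of (i) and (iii) to multiples of $\phi$.
\end{proof}

\section{Separable algebras and weak expectations}

\begin{theorem}\label{sep}
A separable C$^*$-algebra $A$ has the WEP if and only if $\mnorm\phi\le1$ for all $\phi\in\icbb A$. Moreover, the following are equivalent.

(i) $A$ has the ECCAP.

(ii) $A$ has the WEP, and every $\phi\in\icb A$ is the pointwise limit of a sequence of elementary operators.

(iii) $A$ has the WEP, and $\phi\otimes1$ preserves the ideals of $A\mtens C$ for every $\phi\in\icb A$.
\end{theorem}

For a finite family $x=(x_1,\ldots,x_n)$ in a C$^*$-algebra, let $\cbnorm x$ be the completely bounded norm of the map $\alpha\mapsto\sum\alpha_ix_i$ on $\ell_\infty(n)$. It equals $\|\sum x_i\otimes u_i\|_{\min}$. Changing the entries changes $\cbnorm x$ by at most the sum of the norms of the changes. We shall use Haagerup's theorem \cite[Chapter 23]{Pi} that a unital C$^*$-algebra has the WEP if
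\begin{equation}\label{haag}
\Big\|\sum_ix_i\otimes u_i\Big\|_{\max}=\cbnorm x
\end{equation}
for all finite families $x$. (The left side is the decomposable norm of the above map.)

Let $A$ be separable. Let $\Omega$ be the weak* compact set of positive functionals on $A$ of norm at most $1$, with a fixed compatible metric. For $a\in A$ and $U\subseteq\Omega$ put
\[
\osc(a,U)=\sup\{|\omega(a)-\omega'(a)|:\omega,\omega'\in U\}.
\]
The map $\omega\mapsto\ker\pi_\omega$ from the pure states to the primitive ideals is open \cite[3.4.11]{Di}. So for each open $U\subseteq\Omega$ there is an ideal $I(U)$ such that a primitive ideal fails to contain $I(U)$ exactly when it is $\ker\pi_\omega$ for a pure state $\omega\in U$. Two properties follow at once.

(P1) $I(\bigcup_kU_k)$ is the closure of $\sum_kI(U_k)$.

(P2) If $J$ is an ideal and $I(U)\not\subseteq J$, then some $\omega\in U$ vanishes on $J$.

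\begin{proposition}\label{select}
Let $A$ be separable, let $U_1,\ldots,U_n\subseteq\Omega$ be open, and let $\omega_i\in U_i$. Suppose that $x_i\in I(U_i)$ and $\cbnorm{(x_i)}<1$. Then for each $\ep>0$ there is $\phi\in\icbb A$ such that
\[
\Big\|\phi(a)-\sum_i\omega_i(a)x_i\Big\|\le\max_i\osc(a,U_i)+\ep\|a\|\qquad(a\in A).
\]
\end{proposition}

\begin{proof}
We first show how to split an entry. Suppose that $\cbnorm{(y_1,\ldots,y_k)}<1$ and $y_1=z+z'$, with $z$ and $z'$ in ideals $I$ and $I'$. Let $T(\alpha)=\sum\alpha_iy_i$. For $e$ in a quasicentral approximate unit of $I$, consider the map that sends $(\alpha,\alpha',\alpha_2,\ldots,\alpha_k)\in\ell_\infty(k+1)$ to
\[
e^{1/2}T(\alpha,\alpha_2,\ldots,\alpha_k)e^{1/2}+(1-e)^{1/2}T(\alpha',\alpha_2,\ldots,\alpha_k)(1-e)^{1/2}.
\]
Its completely bounded norm is at most $\cbnorm T$. The differences between its coefficients and
\begin{equation}\label{split}
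z+ez',\quad(1-e)z',\quad y_2,\ \ldots,\ y_k
\end{equation}
tend to zero along the approximate unit. So for suitable $e$ the family \eqref{split} has completely bounded norm less than $1$. Its first two entries lie in $I$ and $I'$ and add up to $y_1$.

We now construct finite index sets $F_m$, starting with $F_0=\{1,\ldots,n\}$ and the given data. Each $w\in F_m$ carries a nonempty open set $U_w$ and an element $x_w\in I(U_w)$. Each $v\in F_{m+1}$ has a parent $w\in F_m$, and $U_v$ is a subset of $U_w$ of diameter less than $1/(m+1)$. Writing $v\succ w$ when $v$ is a descendant of $w$, we require
\begin{equation}\label{tree}
\cbnorm{(x_w)_{w\in F_m}}<1,\qquad
\sum_{w\in F_m}\Big\|x_w-\sum_{v\in F_{m+1},\,v\succ w}x_v\Big\|<2^{-m-1}\ep.
\end{equation}
Suppose that $F_m$ has been constructed. By (P1), an arbitrarily small perturbation of $x_w$ lies in a finite sum of ideals $I(V)$, with $V\subseteq U_w$ nonempty, open and of diameter less than $1/(m+1)$. Make these perturbations with total size less than $2^{-m-1}\ep$, keeping the completely bounded norm below $1$. Finitely many splittings then produce $F_{m+1}$.

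For $m\ge1$ and $w\in F_m$ choose $\omega_w\in U_w$. For $m\ge0$ put
\[
\phi_m(a)=\sum_{w\in F_m}\omega_w(a)x_w,\qquad\delta_m(a)=\max_{w\in F_m}\osc(a,U_w).
\]
Each $\phi_m$ is a complete contraction, since $a\mapsto(\omega_w(a))_w$ is one. Also $\delta_m(a)\to0$, because $\omega\mapsto\omega(a)$ is uniformly continuous on $\Omega$. For $l>m$ and $v\in F_l$ let $w(v)\in F_m$ be the ancestor of $v$. Then
\[
\phi_l(a)-\phi_m(a)=\sum_{v\in F_l}\big(\omega_v(a)-\omega_{w(v)}(a)\big)x_v
+\sum_{w\in F_m}\omega_w(a)\Big(\sum_{v\in F_l,\,v\succ w}x_v-x_w\Big).
\]
By \eqref{tree} this has norm at most $\delta_m(a)+2^{-m}\ep\|a\|$. Hence $(\phi_m)$ converges pointwise to a complete contraction $\phi$, and the case $m=0$ gives the stated estimate.

Finally, let $J$ be an ideal and $a\in J$. If $w\in F_m$ and $x_w\notin J$, then (P2) gives $|\omega_w(a)|\le\delta_m(a)$. Omitting from $\phi_m(a)$ the terms with $x_w\in J$, we get $\|\phi_m(a)+J\|\le\delta_m(a)$. So $\phi(a)\in J$.
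\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
If $A$ has the WEP, then $\mnorm\phi=\cbnorm\phi$ for every $\phi$. Conversely, suppose that $\mnorm\phi\le1$ for all $\phi\in\icbb A$. Since the WEP passes to ideals, it suffices to verify \eqref{haag} in the unitization $\tilde A$.

Let $x_1,\ldots,x_n\in\tilde A$ satisfy $\cbnorm{(x_i)}<1$, and let $\pi\times\rho$ be an irreducible representation of $\tilde A\Mtens C$. Then $\pi$ is a factor representation. We must show that
\begin{equation}\label{goal}
\Big\|\sum_i\pi(x_i)\rho(u_i)\Big\|\le1.
\end{equation}
If $\pi(A)$ is finite dimensional, $\pi\times\rho$ is contractive for the minimal norm, and \eqref{goal} follows. Otherwise $\pi(A)$ contains a self-adjoint element with infinite spectrum \cite[4.6.14]{KaR}. Functional calculus on a self-adjoint lift gives mutually orthogonal positive contractions $h_1,\ldots,h_n\in A$ with $\|\pi(h_i)\|=1$. Choose pure states $\omega_i$ of $A$ that vanish on $A\cap\ker\pi$ and satisfy $\omega_i(h_i)=1$. For $\ep>0$ put
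\[
U_i=\{\omega\in\Omega:\omega(h_i)>1-\ep\}.
\]
Since $\sum_jh_j\le1$, we have $\omega_i(h_j)=\delta_{ij}$ and $\osc(h_j,U_i)\le\ep$.

The primitive ideal $\ker\pi_{\omega_i}$ contains $A\cap\ker\pi$ but not $I(U_i)$. Thus $\pi(I(U_i))\ne0$. As $\ker\pi$ is prime, $\pi$ does not vanish on $I=\bigcap_iI(U_i)$. So $\pi(e)\to1$ strongly as $e$ runs through an approximate unit of $I$.

For each such $e$, Proposition \ref{select} applies to the family $(ex_i)$. It yields $\phi\in\icbb A$ with $\|\phi(h_i)-ex_i\|\le2\ep$ for all $i$. Therefore
\begin{align*}
\Big\|\pi(e)\sum_i\pi(x_i)\rho(u_i)\Big\|
&\le\Big\|\sum_i\phi(h_i)\otimes u_i\Big\|_{\max}+2n\ep\\
&\le\Big\|\sum_ih_i\otimes u_i\Big\|_{\max}+2n\ep\le1+2n\ep.
\end{align*}
Taking the limit in $e$ and then letting $\ep\to0$ proves \eqref{goal}. So $A$ has the WEP.

By Theorem \ref{main} and what was just proved, the ECCAP implies the WEP. When $A$ has the WEP, (i) and (iii) are equivalent by Theorem \ref{main}(ii). Separability gives (i)$\Rightarrow$(ii). A pointwise convergent sequence of bounded operators is norm bounded, so (ii)$\Rightarrow$(i) follows from Theorem \ref{main}(iii).
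\end{proof}

\begin{corollary}\label{nuc}
A separable C$^*$-algebra is nuclear if and only if it is locally reflexive and has the ECCAP. In particular, the ECCAP and nuclearity are equivalent for separable exact algebras. The reduced C$^*$-algebra of a countable group has the ECCAP if and only if the group is amenable.
\end{corollary}

\begin{proof}
Nuclear algebras have the ECCAP \cite[Corollary 2.2]{M}, and exact algebras are locally reflexive \cite[Chapter 9]{BO}. A locally reflexive algebra with the WEP is nuclear \cite{EH}. The reduced C$^*$-algebra of a discrete group is nuclear if the group is amenable, and lacks the WEP otherwise \cite{La}.
\end{proof}

The WEP alone does not imply the ECCAP.

\begin{example}\label{bh}
We show that $\bh$ does not have the ECCAP when $\h$ is separable and infinite dimensional. The group ${\rm SL}_3(\mathbb Z)$ has property (T) \cite[Section 12.1]{BO}. So there are a finite subset $S$ containing the identity and a constant $L$ with the following property: in every unitary representation, each vector $\xi$ lies within $L\max_{g\in S}\|g\xi-\xi\|$ of an invariant vector.

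Choose inequivalent irreducible representations $\rho_k$ of this group on finite dimensional spaces $\h_k$, $k\ge1$. Put $\h=\bigoplus\h_k$, let $P_k$ be the projection onto $\h_k$, and identify $\bigoplus(\h_k\otimes\mathbb C^k)$ with $\h$ by a unitary. The unital completely positive map
\[
\phi(x)=\bigoplus_k(P_kxP_k)\otimes1_k
\]
preserves $\kh$, so $\phi\in\icbb{\bh}$. The operators $x_g=\bigoplus\rho_k(g)$ and $y_g=\phi(x_g)$ are unitary.

Suppose that $\phi\in\peb{\bh}$, and let $\ep>0$. By \eqref{col} there are $n$ and contractions $c,d:\h\to\h^n$ with $\|y_g-c^*x_g^{(n)}d\|<\ep$ for $g\in S$. Expanding the square gives $\|x_g^{(n)}d-cy_g\|^2\le2\ep$. Using also the identity element of $S$, we get
\[
\|x_g^{(n)}dy_g^*-d\|\le2\sqrt{2\ep}\quad(g\in S),\qquad\|d\xi\|\ge(1-\ep)\|\xi\|\quad(\xi\in\h).
\]
Take $k=2n$, and give the operators $\h_k\otimes\mathbb C^k\to\h^n$ the Hilbert--Schmidt norm, normalized so that isometries have norm $1$. The restriction of $d$ lies within $2L\sqrt{2\ep}$ of an intertwiner. Such an intertwiner has range in $\h_k^n$, so its kernel has at least half the dimension of its domain. It follows that $(1-\ep)/\sqrt2\le2L\sqrt{2\ep}$, which is false for small $\ep$.

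There is also a separable example. Every separable subset of the Calkin algebra lies in a simple separable subalgebra \cite[II.8.5]{Bl}. So we can choose separable unital algebras $A_1\subseteq B_1\subseteq A_2\subseteq B_2\subseteq\cdots$ containing $\kh$ and all $x_g$, such that $A_n$ is weakly complemented in $\bh$, $B_n/\kh$ is simple, and $\phi(A_n)\subseteq A_{n+1}$. The closure $A$ of their union is weakly complemented, so it has the WEP. Its only ideals are $0$, $\kh$ and $A$. Thus $\phi|A\in\icbb A$, and the argument above shows that $\phi|A\notin\peb A$.
\end{example}

\section{Embeddings and extensions}

\begin{theorem}\label{examples}
(i) Every separable C$^*$-algebra embeds in a simple separable unital C$^*$-algebra with the ECCAP.

(ii) A separable unital C$^*$-algebra is QWEP if and only if it is weakly complemented in a quotient of a separable C$^*$-algebra with the ECCAP.

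(iii) Every separable exact C$^*$-algebra is a split quotient of an exact C$^*$-algebra with the ECCAP.

(iv) Every C$^*$-algebra is a split quotient of a C$^*$-algebra with the ECCAP.
\end{theorem}

Parts (i) and (ii) come from one construction. We use Kirchberg's results that QWEP passes to second duals, commutants of von Neumann algebras, weakly complemented subalgebras and closures of increasing unions \cite{Ki}, \cite[Proposition 4.1]{Oz}.

\begin{lemma}\label{closed}
Let $Q_0$ and $B$ be separable unital C$^*$-algebras. There is a simple separable C$^*$-algebra $Q$, containing $Q_0$ unitally, with the following properties.

(a) $Q_0\Mtens B\to Q\Mtens B$ is isometric.

(b) If $\psi$ is a linear map on $Q$ and $\psi\otimes1$ is completely contractive on $Q\Mtens B$, then $\psi$ is a pointwise limit of maps $x\mapsto c^*xd$ with isometries $c,d\in Q$.

(c) If $B$ is QWEP, so is $Q$.
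\end{lemma}

\begin{proof}
Suppose that a separable unital $Q_n$ has been constructed, and put $P=Q_n\Mtens B$. Represent $P$ on $\h$ by the direct sum of continuum many copies of its universal representation. Then $\dim\h=2^{\aleph_0}$, and every unital representation of $P$ of dimension at most $2^{\aleph_0}$ is equivalent to a subrepresentation of this one. Put $M=(1\otimes B)'$ and identify $Q_n$ with $Q_n\otimes1\subseteq M$.

Let $X\subseteq Q_n$ be a subspace, and let $u:X\to Q_n$ be such that $u\otimes1:X\otimes B\to P$ is completely contractive for the norms inherited from $P$. We claim that
\begin{equation}\label{impl}
u(x)=c^*xd\quad(x\in X)\qquad\text{for some isometries }c,d\in M.
\end{equation}
Consider the operator system in ${\rm M}_2(P)$ with diagonal entries in $1\otimes B$ and upper right entry in $X\otimes B$. Define a self-adjoint map on it that fixes the diagonal and applies $u\otimes1$ to the upper right entry. This map is completely positive. Indeed, for positive invertible matrices $a,b$ over $B$, the matrix $\left[\begin{smallmatrix}a&t\\t^*&b\end{smallmatrix}\right]$ is positive exactly when $\|a^{-1/2}tb^{-1/2}\|\le1$, and $u\otimes1$ is a completely contractive $B$-bimodule map.

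By the theorems of Arveson and Stinespring, as in \cite[Chapter 8]{Pa}, this map extends to ${\rm M}_2(P)$ in the form $[t_{ij}]\mapsto[V_i^*\sigma(t_{ij})V_j]$. Here $V_1,V_2$ are isometries and $\sigma$ is a unital representation of dimension at most $2^{\aleph_0}$. So we may take $\sigma$ to be the given representation on $\h$. The identity $V_i^*(1\otimes b)V_i=1\otimes b$ for unitary $b\in B$ shows that $V_i\in M$. This proves \eqref{impl}.

For each $k$ let $R_k$ be the set of pairs $(x,y)\in Q_n^k\times Q_n^k$ such that $y_i=c^*x_id$ for all $i$, for some isometries $c,d\in M$. Choose a countable dense subset of each $R_k$, and choose such isometries for each of its members. Let $Q_{n+1}$ be a separable weakly complemented subalgebra of $M$ containing $Q_n$ and all the chosen isometries. Let $Q$ be the inductive limit of the $Q_n$.

Since $Q_{n+1}$ commutes with $1\otimes B$, the map $Q_n\Mtens B\to Q_{n+1}\Mtens B$ is isometric. The algebras $Q$ and $B$ commute in the inductive limit of these tensor products. Hence each $Q_n\Mtens B\to Q\Mtens B$ is isometric, which proves (a). If $B$ is QWEP, then so are $(1\otimes B)''$, $M$, $Q_{n+1}$ and finally $Q$. This proves (c).

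For (b), let $x_1,\ldots,x_k\in\bigcup Q_n$ be linearly independent, choose $f_i\in Q^*$ with $f_i(x_j)=\delta_{ij}$, and let $0<\ep<1$. Choose $y_i\in\bigcup Q_n$ such that $z_i=y_i-(1-\ep)\psi(x_i)$ satisfy $\sum\|f_i\|\|z_i\|<\ep$. The map
\[
u=(1-\ep)\psi+\sum_if_i(\cdot)z_i
\]
sends $x_i$ to $y_i$ and satisfies $\|u-\psi\|\le2\ep$. The slice map $f_i\otimes1$ has completely bounded norm at most $\|f_i\|$, so $u\otimes1$ is completely contractive on $Q\Mtens B$. By \eqref{impl}, $(x,y)\in R_k$ at any stage $n$ with all $x_i,y_i\in Q_n$. So there are isometries $c,d\in Q_{n+1}$ with $\|y_i-c^*x_id\|<\ep$ for all $i$. This proves (b).

Finally, (b) applies to $x\mapsto\omega(x)1$ for every state $\omega$. All these maps therefore preserve ideals, and so $Q$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
(i) Apply Lemma \ref{closed} to the unitization, with $B=\mathbb C$.

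(ii) Sufficiency follows from Theorem \ref{sep}. Conversely, let $Q_0$ be QWEP and apply Lemma \ref{closed} with $B=Q_0^{\rm op}$. Then $Q$ is QWEP, and $Q_0$ is weakly complemented in $Q$. By a theorem of Kirchberg \cite{Ki}, \cite[13.4.1]{BO}, every separable unital QWEP algebra $Q$ admits an extension
\[
0\to{\rm K}(\ell_2)\to A\to\{f\in C([0,1],Q):f(0)\in\mathbb C1\}\to0
\]
in which $A$ has the WEP. The algebra $A$ is separable and has $Q$ as a quotient. We show that it has the ECCAP.

Let $\phi\in\icbb A$, so that $\mnorm\phi\le1$. By Lemma \ref{factor} it suffices to verify \eqref{crit} for a factor representation $\pi$ that is not of type I. Such a $\pi$ annihilates ${\rm K}(\ell_2)$ and maps the central subalgebra $C[0,1]$ of the quotient to the scalars. So it factors through evaluation at some $t>0$, which is a $*$-epimorphism $A\to Q$. The map $\psi$ induced on $Q$ satisfies $\mnorm\psi\le1$, because $\Mtens$ respects quotients. By \eqref{allB} and Lemma \ref{closed}(b), $\psi\in\peb Q$. This gives \eqref{crit} for $\pi$.

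(iii) Let $A$ be separable and exact, and let $D=A\ltimes J$ be as in Proposition \ref{rigid}, with $J$ nuclear. Then $D$ is exact, being a split extension of exact algebras \cite[10.2.4]{BO}. If $\Phi\in\icbb D$, then $\Phi_J\in\peb A$. So $\Phi\in\peb D$ by Lemma \ref{factor}(c).

(iv) Starting with the given algebra $A_0$, let $A_{m+1}=A_m\ltimes J_m$ be as in Proposition \ref{rigid}, and let $A$ be the inductive limit. The quotient maps $A_{m+1}\to A_m$ define $*$-homomorphic retractions $r_m:A\to A_m$, which converge pointwise to the identity.

A map $\phi\in\icbb A$ induces through $r_m$ an ideal preserving contraction $\phi_m=r_m\phi|A_m$ on $A_m$. Since $\phi_m$ is also induced by $\phi_{m+1}$, it lies in $\peb{A_m}$. It is therefore a pointwise limit of maps \eqref{col} with coefficients in $A_m$, and these belong to ${\rm E}_1(A)$. As $\phi_m(x)\to\phi(x)$ for $x\in\bigcup A_m$, we conclude that $\phi\in\peb A$.
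\end{proof}

\begin{corollary}
There are non-nuclear C$^*$-algebras with the ECCAP that are simple and separable, and there are others that are exact and lack the WEP. Thus neither local reflexivity nor separability can be omitted in Corollary \ref{nuc}. The ECCAP does not pass to quotients, even for separable algebras.
\end{corollary}

\begin{proof}
The algebra $Q_0=C^*_\lambda(\mathbb F_2)$ is exact and QWEP and lacks the WEP (see \cite{BO}). For the first example apply Theorem \ref{examples}(i) to a non-exact algebra such as $C$. For the second apply (iii) to $Q_0$, noting that the WEP passes to split quotients. Finally apply (ii) to $Q_0$. The resulting separable quotient contains $Q_0$ as a weakly complemented subalgebra, so it lacks the WEP. By Theorem \ref{sep} it does not have the ECCAP.
\end{proof}

The characterization in Theorem \ref{sep} still refers to all ideal preserving completely bounded maps, and Example \ref{bh} shows that this part of it cannot be dropped. We have not been able to decide the following refinement of Theorem \ref{examples}(ii).

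\smallskip
\emph{Problem.} Is every separable QWEP algebra itself a quotient of a separable C$^*$-algebra with the ECCAP?

\begin{thebibliography}{99}

\bibitem{AMS} R. J. Archbold, M. Mathieu and D. W. B. Somerset, \emph{Elementary operators on antiliminal C$^*$-algebras}, Math. Ann. \textbf{313} (1999), 609--616.

\bibitem{Bl} B. Blackadar, \emph{Operator algebras}, Encyclopaedia Math. Sci. \textbf{122}, Springer, Berlin, 2006.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{C$^*$-algebras and finite-dimensional approximations}, GSM \textbf{88}, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{Di} J. Dixmier, \emph{C$^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{EH} E. G. Effros and U. Haagerup, \emph{Lifting problems and local reflexivity for C$^*$-algebras}, Duke Math. J. \textbf{52} (1985), 103--128.

\bibitem{Ga} J. Gabe, \emph{A new proof of Kirchberg's $\mathcal O_2$-stable classification}, J. Reine Angew. Math. \textbf{761} (2020), 247--289.

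\bibitem{GS} I. Goldbring and T. Sinclair, \emph{On Kirchberg's embedding problem}, J. Funct. Anal. \textbf{269} (2015), 155--198.

\bibitem{HK} H. Harnisch and E. Kirchberg, \emph{The inverse problem for primitive ideal spaces}, preprint (2005), arXiv:2401.05917.

\bibitem{KaR} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the theory of operator algebras, Vol. 1}, Academic Press, 1983.

\bibitem{Ki} E. Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness of group C$^*$-algebras}, Invent. Math. \textbf{112} (1993), 449--489.

\bibitem{KP} E. Kirchberg and N. C. Phillips, \emph{Embedding of exact C$^*$-algebras in the Cuntz algebra $\mathcal O_2$}, J. Reine Angew. Math. \textbf{525} (2000), 17--53.

\bibitem{KR} E. Kirchberg and M. R\o rdam, \emph{Purely infinite C$^*$-algebras: ideal-preserving zero homotopies}, Geom. Funct. Anal. \textbf{15} (2005), 377--415.

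\bibitem{Ku} C. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. \textbf{38} (1951), 14--17.

\bibitem{La} E. C. Lance, \emph{On nuclear C$^*$-algebras}, J. Funct. Anal. \textbf{12} (1973), 157--176.

\bibitem{M1} B. Magajna, \emph{A transitivity theorem for algebras of elementary operators}, Proc. Amer. Math. Soc. \textbf{118} (1993), 119--127.

\bibitem{M} B. Magajna, \emph{Pointwise approximation by elementary complete contractions}, arXiv:0902.0277 (2009).

\bibitem{Oz} N. Ozawa, \emph{About the QWEP conjecture}, Internat. J. Math. \textbf{15} (2004), 501--530.

\bibitem{Pa} V. I. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge Univ. Press, Cambridge, 2002.

\bibitem{Pi} G. Pisier, \emph{Tensor products of C$^*$-algebras and operator spaces}, LMS Student Texts \textbf{96}, Cambridge Univ. Press, Cambridge, 2020.

\bibitem{Wa} S. Wassermann, \emph{C$^*$-algebras associated with groups with Kazhdan's property T}, Ann. of Math. \textbf{134} (1991), 423--431.

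\end{thebibliography}
\end{document}
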